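\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\renewcommand\l{\lambda}
\newcommand\p{\partial}
\newcommand\dd{\mathrm d}
\newcommand\ot{\otimes}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathcal E}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Integrability via geometry, by linearizing the Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderbank and Kruglikov showed that a determined PDE system in 3D or 4D, whose
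characteristic variety is a nonsingular quadric, has a nondegenerate
dispersionless Lax pair exactly when its conformal structure is nontrivially
Einstein--Weyl or self-dual on solutions. We give a short proof. The derivative
of a Lax pair with respect to the solution is a closed $1$-form along its
leaves, which is exact only if the pair is trivial. The characteristic property
follows at once. In 3D, projective dependence on the spectral parameter comes
from the recursion for Gaussian moments. All orders and numbers of unknowns are
treated together, and an auxiliary nondegeneracy hypothesis is removed.
\end{abstract}
\maketitle

\section*{Introduction and main results}

Twistor theory attaches a Lax pair of vector fields to every self-dual (SD)
conformal $4$-manifold~\cite{Pe} and to every Einstein--Weyl (EW)
$3$-manifold~\cite{Ca,Hi}. Ferapontov and Kruglikov~\cite{FK} found that, in
several classes of second order PDEs, the integrable equations are those whose
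symbol defines such a geometry on each solution. Calderbank and
Kruglikov~\cite{CK} then showed in general that this property is equivalent to
the existence of a Lax pair. Our purpose is to give a simpler proof of their
theorem.

We work locally, in the smooth or holomorphic category, on a manifold $M$ of
dimension $d=3$ or $4$. All objects may depend on a finite jet of an unknown
$u=(u^1,\dots,u^s)$, and $M_u$ denotes $M$ with $u$ given. Consider a system
\[
\E:\quad F^1=\dots=F^r=0,\qquad 0\leq r\leq s,
\]
of order $\ell$, with symbol $\sigma(\theta)$, an $r\times s$ matrix. A complex
covector $\theta$ is \emph{characteristic} if $\sigma(\theta)$ has rank less
than $r$. We call $\E$ \emph{quadratic} if it carries a conformal structure $c$
for which all characteristic covectors are null. The main case is a determined
system ($r=s$) whose characteristic variety is a nonsingular quadric. Then
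$c=c_F$ is unique, and in the real case its signature is assumed to be $(2,1)$
or $(2,2)$, as in~\cite{CK}. The phrase \emph{on $\E$} means on the space
$\E_\infty$ of formal solutions.

A \emph{pair} is a rank two distribution $\hat\Pi$ on
$\hat M_u=M_u\times\{\l\}$, transverse to $\p_\l$. It projects to a
$\l$-dependent plane field $\Pi=\langle X,Y\rangle$ on $M_u$. The pair is
\emph{integrable} if it satisfies the Frobenius condition, and
\emph{nondegenerate} if
\[
\theta\wedge\theta_\l\wedge\theta_{\l\l}\neq0,\text{ where }
\Ann\Pi=\langle\theta\rangle\quad(d=3),\qquad
X\wedge Y\wedge X_\l\wedge Y_\l\neq0\quad(d=4).
\]
We allow jet-dependent changes of the spectral parameter $\l$.

By a \emph{geometry} we mean a conformal structure with a Weyl connection if
$d=3$, and an oriented conformal structure if $d=4$. Its null planes ($d=3$) or
$\alpha$-planes ($d=4$) form a $\PP^1$-bundle. Lifting the tautological plane
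horizontally, by the Weyl connection or by any Weyl connection respectively,
gives the nondegenerate \emph{standard pair} of the geometry. We use one
classical fact~\cite{Ca,Hi,Pe}: \emph{the standard pair is integrable if and
only if the geometry is EW or SD}. The obstruction is polynomial in an affine
fibre coordinate, so an open set of values of $\l$ suffices.

An \emph{extension} of a pair or geometry given on $\E$ is one which agrees with
it on $\E$, but is defined for arbitrary $u$. A \emph{proper subsystem} of $\E$
is a quadratic system of order $\ell$, with fewer equations, whose zero-set
contains that of $\E$; the empty system is one. Integrability, or the EW/SD
property, holds \emph{nontrivially} if it holds on $\E$, but near no point does
an extension have it on a proper subsystem. Remark~\ref{r:conv} compares these
conventions with~\cite{CK}. A \emph{dispersionless Lax pair} (dLp) is a pair
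which is nontrivially integrable.

The proof turns on one more notion. An integrable pair on $\E$ is \emph{rigid}
if it has $d-1$ first integrals which are independent on $\hat M_u$ and depend
on a finite jet of $u$. It is \emph{nowhere rigid} if this fails on every open
set. In the next three statements, $\hat\Pi$ is an integrable pair on a
quadratic system $\E$.

\begin{theorem}\label{t:char}
If $\hat\Pi$ is rigid, it has an extension which is integrable for all $u$. If
$\hat\Pi$ is nowhere rigid, every covector in $\Ann\Pi$ is characteristic.
\end{theorem}

\begin{theorem}\label{t:proj}
If $\hat\Pi$ is nondegenerate and nowhere rigid, then it is the standard pair of
a geometry on $\E$ with conformal structure $c$.
\end{theorem}

\begin{prop}\label{p:triv}
\textup{(i)} If $\hat\Pi$ is rigid and is the standard pair of a geometry, then
this geometry has an extension which is EW/SD for all $u$.

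\textup{(ii)} If $\hat\Pi$ is nowhere rigid, and an extension $\hat\Pi'$ is
integrable on a proper subsystem $\E'$, then $\hat\Pi'$ is nowhere rigid on
$\E'$ in a neighbourhood of some point of $\E$.
\end{prop}

Together they give the main theorem of~\cite{CK}.

\begin{theorem}\label{t:main}
Let $\E$ be a determined system of any order in \textup{3D} or \textup{4D},
whose characteristic variety is a bundle of nonsingular quadrics. Then $\E$ has
a nondegenerate dLp if and only if
\begin{itemize}
\item[3D:] $c_F$, with some Weyl connection, is nontrivially Einstein--Weyl on
$\E$\textup;
\item[4D:] $c_F$, with some orientation, is nontrivially self-dual on $\E$.
\end{itemize}
\end{theorem}

\begin{proof}
A nondegenerate dLp is nowhere rigid by Theorem~\ref{t:char}. By
Theorem~\ref{t:proj} it is the standard pair of a geometry with conformal
structure $c_F$, which is therefore EW/SD on $\E$. If an extension of this
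geometry were EW/SD on a proper subsystem, its standard pair would be an
extension of the dLp integrable on that subsystem, which is excluded.

Conversely, let the geometry be nontrivially EW/SD. Its standard pair $\hat\Pi$
is nondegenerate and integrable on $\E$, and is nowhere rigid by
Proposition~\ref{p:triv}(i). Suppose an extension $\hat\Pi'$ is integrable on a
proper subsystem $\E'$. By Proposition~\ref{p:triv}(ii) and
Theorem~\ref{t:proj}, near some point of $\E$ it is the standard pair of an
EW/SD geometry on $\E'$. A standard pair determines its geometry
(Section~\ref{s:lift}), so this geometry extends the given one. This
contradicts nontriviality.
\end{proof}

The division of the problem into a characteristic and a projective property is
due to~\cite{CK}, as are the use of divisibility of symbols and the reduction in
Section~\ref{s:lift}. There, the first property is obtained by an induction
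through all the lower order symbols of the nonlinear Lax equations. The second
is obtained by computing coefficients of symbols, first for scalar equations and
then for systems, assuming that a further invariant $\mu$ is nonzero. Here a
single linear equation replaces the induction, Lemma~\ref{l:gauss} replaces the
computation, and $\mu$ is not needed (Remark~\ref{r:mu}).

Some other ingredients have precedents. Lowering the order of a cocycle with
values in Cartan forms is the method of Vinogradov's $\cC$-spectral
sequence~\cite{Vi}, which Marvan~\cite{Ma} adapted to zero-curvature
representations. Our form $\gamma$ is a version of the deformation cocycles of
Igonin, Kersten and Krasil'shchik~\cite{IKK}. The coordinates in
Lemma~\ref{l:h} come from the classical link between null geodesics and third
order ODEs, for which see~\cite{HS}. For second order equations which are not of
Monge--Amp\`ere type and are already known to be EW, the Weyl connection is
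recovered from the equation in~\cite{BFKN}.

Section~\ref{s:lin} linearizes a pair. Sections~\ref{s:char}, \ref{s:proj}
and~\ref{s:triv} prove Theorem~\ref{t:char}, Theorem~\ref{t:proj} and
Proposition~\ref{p:triv} respectively.

\section{Lax pairs: linearization and rigidity}\label{s:lin}

\subsection{Symbols}
Let $\hat\E=\E_\infty\times\{\l\}$, and let $\dd_u$ be the differential at fixed
$x\in M$ and $\l$. The Cartan forms $\dd_uu^i_\alpha$ with $|\alpha|\leq k$ span
a bundle $\cC_k$ on $\hat\E$. Put $\cC=\bigcup_k\cC_k$ and $\cG=\gr\cC$. A bar
denotes the class of an element in a graded module, called its symbol.

We regard vector fields on $\hat M_u$ as total derivatives on $\hat\E$. They act
on $\cC$ by Lie derivative, raising order by at most one. At each point, after
complexification,
\[
\cG=S^s/S^r\sigma,
\]
where $S$ is the ring of polynomials on $T^*_xM\ot\C$, and a vector field acts
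on $\cG$ as multiplication by its projection to $T_xM\subset S$. Indeed, $\sigma$
has rank $r$ at a generic covector, so the total derivatives of the $F^i$ have
independent symbols. For the same reason $\E_\infty$ is a tower of manifolds,
and the functions vanishing on it are the differential corollaries of $\E$.

\begin{lem}\label{l:reg}
Let $X_1,\dots,X_p$ be independent complex vectors annihilated by a
noncharacteristic covector. Then $X_p$ acts injectively on
$\cG/(X_1,\dots,X_{p-1})\cG$. In particular, every nonzero complex vector acts
injectively on $\cG$.
\end{lem}

\begin{proof}
Restrict all polynomials to the annihilator of $X_1,\dots,X_{p-1}$, and suppose
that $X_pP=L\sigma$. On the hyperplane $X_p=0$ we have $L\sigma=0$, while
$\sigma$ generically has rank $r$. So $L=X_pL'$ and $P=L'\sigma$. The last
assertion holds because a nonsingular quadric contains no hyperplane.
\end{proof}

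\subsection{The linearized pair}\label{s:nf}
Let $\hat\Pi$ be integrable on $\E$. In suitable coordinates $x^1,\dots,x^d$ and
$x^{d+1}=\l$, it is spanned by commuting fields
\[
\hat X=D_1+a^jD_j,\qquad \hat Y=D_2+b^jD_j,
\]
where $j$ is summed from $3$ to $d+1$. The normal bundle $N=T\hat M_u/\hat\Pi$,
framed by the $D_j$, has the flat connection $\delta_Z\xi=[Z,\xi]$ along
$\hat\Pi$. We extend it to $\cC\ot N$, so that
$(\delta_{\hat X}\xi)^i=\hat X\xi^i-(D_ja^i)\xi^j$.

The \emph{linearization} of $\hat\Pi$ is the $\cC\ot N$-valued $1$-form along
$\hat\Pi$ given by
\[
\gamma(Z)=\dd_uZ \bmod\hat\Pi,\qquad\text{so that}\quad
\gamma(\hat X)=\dd_ua,\quad\gamma(\hat Y)=\dd_ub.
\]
Applying $\dd_u$ to $\hat Xb=\hat Ya$ shows that $\gamma$ is closed:
\begin{equation}\label{closed}
\delta_{\hat X}\gamma(\hat Y)=\delta_{\hat Y}\gamma(\hat X).
\end{equation}

We put $\gamma$ into a normal form. By Lemma~\ref{l:reg}, $X\cG_{k-1}\ot N$ is a
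subbundle of $\cG_k\ot N$. For each $k$ up to the order of $\gamma$, lift a
complement of it to a subbundle $H_k\subset\cC_k\ot N$, and put
$H=\bigoplus H_k$. Working down from the top order, we find $\xi\in\cC\ot N$ such
that the closed form
\[
\gamma^\circ=\gamma-\delta\xi\qquad\text{satisfies}\qquad
\gamma^\circ(\hat X)\in H.
\]
If $\delta_{\hat X}\xi'\in H$ then $\xi'=0$, as one sees from the top symbol. The
same argument applies to Taylor series in $(x,\l)$ along a formal solution.
Hence:
\begin{itemize}
\item[$(*)$] $\gamma$ is exact on an open set if and only if $\gamma^\circ$
vanishes there. At a point where $\gamma^\circ\neq0$, even the Taylor series of
$\gamma$ is not exact.
\end{itemize}

\subsection{Rigid pairs}

\begin{lem}\label{l:rigid}
Locally, $\hat\Pi$ is rigid if and only if $\gamma$ is exact. If
$\gamma=\delta\xi$, the differentials of the first integrals span the same space
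as the $1$-forms
\[
\omega^i=\dd x^i-a^i\dd x^1-b^i\dd x^2-\xi^i,\qquad 3\leq i\leq d+1.
\]
\end{lem}

\begin{proof}
For any $\xi\in\cC\ot N$, the forms $\omega^i$ annihilate $\hat X$ and $\hat Y$.
Using $\hat Xb=\hat Ya$ we get
\[
\cL_{\hat X}\omega^i=(D_ja^i)\,\omega^j
+\bigl(\gamma(\hat X)-\delta_{\hat X}\xi\bigr)^i,
\]
and likewise for $\hat Y$. So their span is invariant under $\hat X$ and
$\hat Y$ exactly when $\gamma=\delta\xi$. If $\hat\Pi$ is rigid, the
differentials of its first integrals span an invariant space of this form, and
so $\gamma$ is exact.

Conversely, let $\gamma=\delta\xi$, and compute modulo the $\omega^j$. The
contractions of $\dd\omega^i$ with $\hat X$ and $\hat Y$ vanish, so
$\dd\omega^i\equiv\Theta^i$ for some $\Theta^i\in\Lambda^2\cC$. Differentiating
the displayed formula gives $\cL_{\hat X}\Theta^i=(D_ja^i)\Theta^j$. Suppose all
the $\Theta^i$ lie in $\cC_k\ot\cC_k$. Modulo $\cC_k\ot\cC$, this equation says
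that $X\ot1$ kills their images in $\cG_k\ot\cC$. By Lemma~\ref{l:reg} and
skew-symmetry, they lie in $\cC_{k-1}\ot\cC_{k-1}$. Hence $\Theta^i=0$. The
$\omega^i$ live on a jet manifold of finite order, where the Frobenius theorem
now supplies the first integrals.
\end{proof}

\section{The characteristic condition}\label{s:char}

\begin{proof}[Proof of Theorem~\textup{\ref{t:char}}]
If $\hat\Pi$ is rigid, extend its first integrals off $\E$ in any way. Their
common level sets in $\hat M_u$ define an extension of $\hat\Pi$ which is
integrable for all $u$.

Now suppose that $\Ann\Pi$ contains a noncharacteristic covector at some point,
and hence at all nearby points. If $\gamma^\circ$ has order at most $k$ there,
then equation~\eqref{closed} for $\gamma^\circ$ gives
\[
X\bar\gamma^\circ(\hat Y)=Y\bar\gamma^\circ(\hat X)
\qquad\text{in }\cG_{k+1}\ot N.
\]
By Lemma~\ref{l:reg}, $\bar\gamma^\circ(\hat X)\in X\cG\ot N$. So
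$\bar\gamma^\circ(\hat X)=0$ by the choice of $H$, and then
$\bar\gamma^\circ(\hat Y)=0$. Descending on $k$, we get $\gamma^\circ=0$. Thus
$\hat\Pi$ is rigid near the point, by Lemma~\ref{l:rigid}.
\end{proof}

\section{Projective dependence on the spectral parameter}\label{s:proj}

\subsection{Lifts of null planes}\label{s:lift}
Let $\hat\Pi$ be as in Theorem~\ref{t:proj}. By Theorem~\ref{t:char}, $\Pi$
consists of null planes if $d=3$, and of $\alpha$-planes for one orientation if
$d=4$. By nondegeneracy $\l\mapsto\Pi$ is an immersion. We may therefore take
$\l$ to be an affine coordinate on the $\PP^1$-bundle of these planes, defined
by a frame adapted to $c$.

Let $\Delta=\hat\Pi\oplus\langle\p_\l\rangle$. For any generators
$\hat X,\hat Y$ of a lift of $\Pi$, consider the condition
$[\hat X,\hat Y]\in\Delta$. It holds for $\hat\Pi$, by integrability. It also
holds for standard lifts, because Weyl connections are torsion-free. Two lifts
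satisfying it differ by adding $m\p_\l$ to $\hat X$ and $n\p_\l$ to $\hat Y$,
where
\begin{equation}\label{normal}
mY_\l-nX_\l\in\Pi.
\end{equation}
If $d=4$, nondegeneracy gives $m=n=0$, and Theorem~\ref{t:proj} is proved.

Let $d=3$. Choose $g\in c$ and a frame $V_0,V_1,V_2$ whose only nonzero inner
products are $g(V_0,V_2)=2$ and $g(V_1,V_1)=-1$. Then $\Pi$ is spanned by
\[
W=V_0+2\l V_1+\l^2V_2,\qquad W_1=V_1+\l V_2.
\]
Their lifts $\hat W,\hat W_1$ by the Levi-Civita connection are polynomial in
$\l$. Since $\p_\l W=2W_1$ and $\p_\l W_1=V_2$, condition~\eqref{normal} gives
\[
\hat\Pi=\langle\hat W,\ \hat W_1+\psi\,\p_\l\rangle
\]
for some function $\psi$. Adding
$\varphi(A)A'+\varphi(A')A-g(A,A')\varphi^\sharp$ to $\nabla^g_AA'$, for a
$1$-form $\varphi$, gives the general Weyl connection, and its standard pair has
$\psi=-\frac12\varphi(W)$. So we must show that $\psi_{\l\l\l}=0$. We also see,
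in both dimensions, that a standard pair determines its geometry: an open set of
its planes determines $c$, and the orientation if $d=4$, while $\psi$ determines
$\varphi$ if $d=3$.

\subsection{Reduction along null geodesics}
By Lemma~\ref{l:rigid} and $(*)$, the points of $\hat\E$ where
$\gamma^\circ\neq0$ are dense, so it suffices to treat one such point. It
consists of a formal solution, centred at $x=0$ say, and a value $\l_0$. From now
on we replace everything by its Taylor series at this point.

\emph{It is enough to show that $\psi|_{x=0}$ is a polynomial in $\l$.} Indeed,
we may change the frame by any constant element of $SL(2,\C)$ which keeps $\l_0$
finite, and $\psi\,\p_\l$ then transforms as a vector field. If it is polynomial
in two affine charts covering $\C\PP^1$, then $\psi$ has degree at most two.

To track polynomial dependence we use the rings
\[
\cO=\C[\l][[x]]\ \subset\ \cO'=\C[[x,\l-\l_0]].
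\]
Choose a complex linear coordinate $t$ with $V_0t=1$ and $V_1t=V_2t=0$ at $x=0$.
Then $\hat Wt$ is a unit in $\cO$, and $Z=\hat W/(\hat Wt)$ preserves $\Delta$.
Since $Zt=1$, we can transport data from $t=0$ along $Z$, term by term in powers
of $t$, without leaving $\cO$. This gives a generator $\theta$ of $\Ann\Delta$
and a vector field $B\in\Delta$, both with coefficients in $\cO$, such that
\[
\cL_Z\theta=0,\qquad [Z,B]=0,\qquad B=\hat W_1\ \text{ on }t=0.
\]

Let $\cC_\cO$ and $\cC_{\cO'}$ be the Cartan forms with coefficients in $\cO$ and
$\cO'$, and put
\[
\cK=\cC_\cO/Z\cC_\cO,\qquad \cK'=\cC_{\cO'}/Z\cC_{\cO'},
\]
filtered by order. Operators commuting with $Z$ act on these spaces. As $W$ is
injective on $\cG$, their graded spaces are the modules $\cG/W\cG$ over $\cO$ and
$\cO'$.

A matrix over $\cO$ which is injective at $x=0$ for every $\l\in\C$ can be
completed to an invertible matrix: use the Smith normal form at $x=0$. By
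Lemma~\ref{l:reg} this applies to $W$ acting on $\cG$. It then applies to $V_2$
acting on $\cG/W\cG$, because the annihilator of $\langle W,V_2\rangle$ is not
null. Hence:
\begin{itemize}
\item[$(**)$] each $\gr_k\cK$ is a free $\cO$-module, and
$\gr_k\cK'=\gr_k\cK\ot_\cO\cO'$. So $\cK\subset\cK'$, with the induced
filtration. Moreover $V_2\colon\gr_k\cK\to\gr_{k+1}\cK$ has a left inverse.
\end{itemize}

The form $\theta(\gamma(Z))=\theta(\dd_uW)/(\hat Wt)$ has coefficients in $\cO$.
Let $h\in\cK$ be its class.

\begin{lem}\label{l:h}
We have $h\neq0$. There is a first order operator $U$ over $\cO'$ which commutes
with $Z$, whose vector field part spans $\hat\Pi$ together with $Z$, and for
which $U^2h=0$ in $\cK'$.
\end{lem}

\begin{proof}
By the formal Frobenius theorem, $\hat\Pi$ has independent first integrals
$f^1,f^2\in\cO'$. Interchanging them if necessary, write
$\theta=e\,(\dd f^2-q\,\dd f^1)$, where $e$ is a unit. Then $Ze=Zq=0$. Also
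$\theta\wedge\dd\theta\neq0$, because $[\p_\l,\hat W_1]\notin\Delta$. So
$(t,f^1,f^2,q)$ are coordinates, in which $Z=\p_t$ and
$\hat\Pi=\langle Z,\p_q\rangle$.

The $\dd f^i$ are parallel for $\delta$. So for $\gamma^i=\dd f^i(\gamma)$,
closedness of $\gamma$ reads
\[
\p_q\,\gamma^i(Z)=Z\,\gamma^i(\p_q).
\]
Thus $\p_q$ kills $\gamma^i(Z)$ in $\cK'$, and there
\[
e^{-1}h=\gamma^2(Z)-q\,\gamma^1(Z),\qquad
\p_q(e^{-1}h)=-\gamma^1(Z),\qquad \p_q^2(e^{-1}h)=0.
\]
We take $U=e\circ\p_q\circ e^{-1}$. If $h=0$, these formulae give
$\gamma^i(Z)=Z\xi^i$ for some $\xi^i\in\cC_{\cO'}$. Then $Z$ kills
$\gamma^i(\p_q)-\p_q\xi^i$, which therefore vanishes. So the Taylor series of
$\gamma$ is exact, contrary to $(*)$.
\end{proof}

\subsection{Gaussian moments}
Modulo $Z$, write
\[
B\equiv\beta\hat W_1+\kappa\,\p_\l,\qquad
\p_q\equiv\upsilon\,(\hat W_1+\psi\,\p_\l).
\]
Here $\beta$ and $\upsilon$ are units, and $\beta=1$, $\kappa=0$ at $x=0$. The
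vector field part of $T=[U,B]$ is $\upsilon(\beta\psi-\kappa)V_2$ modulo
$\Delta$. Put $\rho=\beta/\upsilon$ and $\tau=\beta(\beta\psi-\kappa)$. On
$\gr\cK'$ we then have $\bar U=\upsilon W_1$ and
\begin{equation}\label{symb}
\bar B=\rho\,\bar U,\qquad
\rho\,\bar T=\tau V_2\ \text{ on }\ker\bar U,\qquad\text{while}\quad
\tau=\psi\ \text{ at }x=0.
\end{equation}

\begin{lem}\label{l:gauss}
There are $\varepsilon\in\{0,1\}$, an integer $k$ and a nonzero
$\nu\in\gr_k\cK'$ such that, for all $i\geq0$, the element
$B^{2i+\varepsilon}h$ lies in $\cK'_{k+i}$ and has symbol
\[
(2i+2\varepsilon-1)!!\;\tau^iV_2^i\,\nu.
\]
\end{lem}

\begin{proof}
Let $h'=Uh$, so that $Uh'=0$, and let $k$ be least such that $h,h'\in\cK'_k$.
Write $\eta_j=B^j\eta$. Iterated commutators of $U$ and $B$ are first order
operators, so
\begin{equation}\label{comm}
U\eta_j=B^jU\eta+jT\eta_{j-1}+\sum_{l=2}^jT_{jl}\,\eta_{j-l},
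\end{equation}
with each $T_{jl}$ of order at most one. We claim, first for $\eta=h'$ and then
for $\eta=h$, that
\begin{equation}\label{claim}
\eta_{2i},\,\eta_{2i+1}\in\cK'_{k+i},\qquad
\bar\eta_{2i}=(2i-1)!!\;\tau^iV_2^i\,\bar\eta\quad\text{in }\gr_{k+i}\cK'.
\end{equation}

Suppose that $\eta_0,\dots,\eta_j$ have the stated orders. The term $B^jU\eta$
is $0$ or $h'_j$, so~\eqref{comm} gives $U\eta_j\equiv jT\eta_{j-1}$ modulo
$\cK'_{k+\lfloor j/2\rfloor}$. If $j=2i$, the right side also lies in
$\cK'_{k+i}$. Hence $\bar U\bar\eta_{2i}=0$, and $\eta_{2i+1}\in\cK'_{k+i}$
by~\eqref{symb}. If $j=2i+1$, then~\eqref{symb} gives
\[
\bar\eta_{2i+2}=\rho\,\bar U\bar\eta_{2i+1}
=(2i+1)\,\rho\,\bar T\bar\eta_{2i}=(2i+1)\,\tau V_2\,\bar\eta_{2i}.
\]
This proves~\eqref{claim}. If $h\notin\cK'_{k-1}$, we take $\varepsilon=0$ and
$\nu=\bar h$.

Otherwise $\nu=\bar h_1=\rho\,\bar h'$ is nonzero in $\gr_k\cK'$.
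Now~\eqref{claim} shows that $h_{2i}\in\cK'_{k+i-1}$, so that
$\bar U\bar h_{2i-1}=0$. In degree $k+i$, equation~\eqref{comm} with $\eta=h$ and
$j=2i$ therefore reads
\[
\bar h_{2i+1}=\rho\,\bar h'_{2i}+2i\,\tau V_2\,\bar h_{2i-1}
=(2i-1)!!\;\tau^iV_2^i\,\nu+2i\,\tau V_2\,\bar h_{2i-1}.
\]
By induction $\bar h_{2i+1}=(2i+1)!!\;\tau^iV_2^i\nu$, and we take
$\varepsilon=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:proj} in 3D}
Both $B$ and $h$ are defined over $\cO$, so every $B^jh$ lies in $\cK$. By
Lemma~\ref{l:gauss} and $(**)$, it follows that $\tau^i\nu\in\gr_k\cK$ for all
$i\geq0$. Take a nonzero component of $\nu$ in a basis of $\gr_k\cK$. Let
$P(\l)\neq0$ be the coefficient in it of a monomial in $x$ of least degree. The
corresponding coefficient of $\tau^i\nu$ is $(\psi|_{x=0})^iP$, which is thus a
polynomial for every $i$. The case $i=1$ shows that $\psi|_{x=0}$ is rational,
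and large $i$ shows that it has no poles in $\C$. So it is a polynomial, as
required. \qed

\section{Nontriviality and further remarks}\label{s:triv}

\subsection{Proof of Proposition~\ref{p:triv}}
(i) Take $\l$ as in Section~\ref{s:lift}. For a standard pair, $N$, $\delta$ and
$\gamma$ extend holomorphically to all $\l\in\C\PP^1$. By Lemma~\ref{l:rigid},
$\gamma=\delta\xi$ for $\l$ in some open set, with $\xi$ of order $k$, say. By
Lemma~\ref{l:reg}, the symbol
\[
\cG_k\ot N\to\hat\Pi^*\ot\cG_{k+1}\ot N
\]
of $\delta$ is injective at every $\l\in\C\PP^1$. Its image is a subbundle which
contains $\bar\gamma$ on our open set, and hence everywhere. So $\bar\xi$ extends
holomorphically to $\C\PP^1$. Subtracting a global lift of $\bar\xi$ and
descending on $k$, we find that $\xi$ extends too. The quotient $TM/\Pi$ of $N$
is $\cO_{\PP^1}(2)$ or $\cO_{\PP^1}(1)^{\oplus2}$, and its global sections are the
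elements of $TM\ot\C$. Therefore $\xi\equiv\xi_0$ modulo $\Delta$, for some
$\xi_0\in\cC\ot TM$ independent of $\l$.

Use one of the first integrals, $\zeta$, as spectral parameter. Regard the
others, $f^i$, as functions on $\E_\infty$ depending on the parameter $\zeta$.
By Lemma~\ref{l:rigid}, for fixed $\zeta$ their differentials span the forms
$\theta-\theta(\xi_0)$ with $\theta\in\Ann\Pi$. As $\zeta$ varies, these span the
rank $d$ system $\langle\dd x^j-\xi_0^j\rangle$. So we can choose $d$ functions
$w^j$ among the $f^i(\cdot,\zeta)$ whose differentials span this system. They
are coordinates on each $M_u$, and $f^i=\Phi^i(w,\zeta)$ for fixed functions
$\Phi^i$.

In the coordinates $(w,\zeta)$, the pair is thus the same for all solutions.
Hence so is the geometry: it is the pullback by $w$ of one fixed EW/SD geometry.
Extending $w$ off $\E$ gives the required extension.

(ii) Write $\gamma'=\gamma'^\circ+\delta\xi'$ for the normal form of the
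linearization of $\hat\Pi'$ on $\E'$. If $\gamma'^\circ$ vanished along an open
subset of $\hat\E$, then pulling back to $\hat\E$ would make $\gamma$ exact
there, and $\hat\Pi$ would be rigid. So $\gamma'^\circ$ is nonzero at some point
of $\hat\E$, and hence on a neighbourhood of it in $\hat\E'$. Now apply $(*)$ and
Lemma~\ref{l:rigid}. \qed

\subsection{The hypotheses}

\begin{rk}\label{r:mu}
In 3D, the word ``nondegenerate'' in~\cite{CK} also includes the condition
$\mu\neq0$. This is a condition on the equation alone, so Theorem~\ref{t:main}
contains the statement in which it is assumed. For a second order scalar
equation, $\mu$ is the symbol of $\theta(\dd_uW)$ evaluated at $\theta$, and it
can vanish. For example, the integrable equation
\[
u_{xt}+u_tu_{yt}-u_yu_{tt}-u_{yy}=0
\]
has $W=\p_x+(u_t-2\l)\p_y+(\l^2-u_y)\p_t$ and $\theta\equiv\dd t+\l\,\dd y$
modulo $\dd x$. The symbol in question is $\l\p_t-\p_y$, which vanishes at
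$\theta$. This equation falls under the case $\varepsilon=0$ of
Lemma~\ref{l:gauss}.
\end{rk}

\begin{rk}\label{r:conv}
The definition of a dLp in~\cite{CK} refers to all extensions of the pair. We
have made the same requirement explicit for the geometry, and it is needed. For
$F=e^{u_{11}}\Box u$ in 4D, the symbol of $F$ is not self-dual for general $u$.
Yet on solutions it is a constant flat structure, so there is no nondegenerate
dLp, by Theorems~\ref{t:char} and~\ref{t:proj}.

For a scalar equation, the only proper subsystem is the empty one. For systems,
our definition includes every proper subset of the equations as soon as $c_F$ is
defined for all $u$, as it is in~\cite{CK}. Section~1.3 of that paper admits more
generally any equation containing $\E$ in positive codimension. Our proof of the
direct implication in Theorem~\ref{t:main} holds word for word with that
definition. Our proof of the converse, like the one in~\cite{CK}, applies the
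direct argument to the larger equation, and so uses a conformal structure on it.
This is why we ask subsystems to be quadratic; we make no claim in the converse
about larger equations which are not.
\end{rk}

\end{document}
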